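# Optical determination of the complete director field in nematic electroconvection cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that light transmitted through a planar nematic cell determines both the twist and the tilt of the director. The study continues the work of Amm, Stannarius and Rossberg, who estimated the twist amplitude in chevron textures with a circular analyzer. We replace normal by oblique illumination and use the full Maxwell equations. For a stratified director of finite elastic energy, the polarization spectra of two beams determine the whole profile, with a Lipschitz error bound. One beam does not suffice. For index-matched glass we prove two further results. An angular scan at a single wavelength determines piecewise analytic profiles within an explicit range of orientations. Two transmitted pulses determine a three-dimensional director field that is analytic across the layer, with diffraction by the convection rolls included.

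PACS numbers: 61.30.-v, 42.25.Lc, 02.30.Zz

## INTRODUCTION

Patterns in nematic electroconvection are observed almost exclusively in transmitted light. A comparison with theory therefore depends on how much of the director field this light reveals. The chevron texture is a good example. In the model of Rossberg and Kramer [1], it arises from the coupling of the roll wave vector to a director twist which the conventional microscope hardly shows.

Amm, Stannarius and Rossberg [2] made this twist visible with ordinary incident light and a quarterwave plate. Rudroff, Frette and Rehberg [3] applied ellipsometry to the twist in abnormal rolls. The evaluation in [2] yields one number per image point, the twist amplitude. It assumes a sine profile and a small twist, and it neglects tilt, reflections and diffraction.

For stratified layers, Lionheart and Newton [4] asked whether the transmitted polarization, measured as a function of the angle of incidence, determines the profile in Berreman's exact description [5]. They found uniqueness for a linearized problem, together with severe ill-conditioning. Capdeboscq and Tsering-Xiao [6] constructed different profiles with identical data when the director lies in the plane of incidence. They proved uniqueness for a single monotone unknown in a reduced scalar model.

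Related results exist in fiber optics. When backward waves are neglected, birefringence profiles can be recovered from spectra by layer peeling [7]. Rakesh, Tang and Lacey [8] retained the backward waves and proved stability for the twist, using reflection data and known constant wave speeds. In three dimensions, dielectric tensor tomography reconstructs director fields numerically from many illuminations [9]. Recent work confirms that diffraction inside the layer can change images qualitatively [10]. We know of no published nonlinear uniqueness result for tilt and twist together from transmission data in the full Maxwell equations.

Here we prove three such results. The main difficulty is that the unknown director also fixes the speed of the extraordinary wave, and hence the relation between delay and depth. We avoid it by pairing the ordinary wave of one director field $\mathbf n$ with the extraordinary wave of another field $\tilde{\mathbf n}$. The leading term of the pairing is proportional to the component of $\mathbf n\times\tilde{\mathbf n}$ along the beam, however large the deformation is.

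Several tools are borrowed. Reading depth from the delay of transmitted converted waves is the idea of seismic receiver functions [11]. We also use Lorentz reciprocity, the Bremmer series [12], the propagation of $2\times2$ minors [13], and Lax's asymptotic solutions [14]. The passage from boundary derivatives to analytic coefficients follows Kohn and Vogelius [15].

## SAMPLE AND OPTICAL SETUP

The nematic fills $0<z<d$ between glass half-spaces of index $n_g$. Its optical permittivity is

$$\varepsilon=n_o^2I+\varepsilon_a\,\mathbf n\mathbf n^T,\qquad \varepsilon_a=n_e^2-n_o^2>0 ,$$

and $\mathbf n=\hat x$ on both plates. The thickness and the indices are known. As in [2], the indices do not depend on wavelength, coatings are ignored, and the director is at rest while the light passes. We set the vacuum speed of light to one. Fields with time factor $e^{pt}$ then obey

$$\nabla\times E=-pH,\qquad \nabla\times H=p\,\varepsilon E. \tag{1}$$

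Light of wavelength $\lambda$ has $p=-ik$ with $k=2\pi/\lambda$.

The incident wave is proportional to $e^{-p\kappa\cdot r}$ and polarized along $\kappa\times\hat x$, so it enters as an ordinary wave. For stratified layers we record only the unit Stokes vector $S$ of the transmitted light. This requires intensity ratios behind linear and circular analyzers, but no absolute intensity or phase.

The main geometry uses two beams, labelled $\pm$, with $(\kappa_x,\kappa_y)=(0,\pm\eta)$ and $0<\eta<\min(n_o,n_g)$. Their ordinary waves in the layer have

$$\kappa_\pm=(0,\pm\eta,q_o),\qquad q_o=\sqrt{n_o^2-\eta^2},\qquad e_\pm=\frac{\kappa_\pm\times\mathbf n}{|\kappa_\pm\times\mathbf n|},$$

where $e_\pm$ is the polarization. These rays lie in planes $x=$ const, so they stay within one chevron stripe.

The second beam is necessary. Let $n_g=n_o$, and let $\mathbf n(r)$ vary arbitrarily in the plane spanned by $\hat x$ and $\kappa$. The incident field is then perpendicular to $\mathbf n$ everywhere and solves (1) exactly. All such textures are invisible to that beam at every wavelength.

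## OPTICS

### An identity for the transmitted polarization

Let $\mathbf n=\mathbf n(z)$ and fix $(\kappa_x,\kappa_y)$. The four tangential field components $\psi$ satisfy Berreman's equation [5]

$$\psi'=-p\,\Delta(\mathbf n)\,\psi . \tag{2}$$

The full vector $E$ is a linear function of $\psi$. Neither this function nor $\Delta$ depends on $p$. We introduce the nondegenerate symmetric bilinear form

$$B(\psi_1,\psi_2)=(E_1\times H_2+E_2\times H_1)_z .$$

A tilde marks quantities of a second profile $\tilde{\mathbf n}$, and $\delta\varepsilon=\tilde\varepsilon-\varepsilon$. Suppose $u$ solves (2), and $\tilde v$ solves it for $\tilde{\mathbf n}$ with $p$ replaced by $-p$. Expanding $\nabla\cdot(E\times\tilde H+\tilde E\times H)$ with (1) gives

$$\frac{d}{dz}B(\tilde v,u)=p\,\tilde E\cdot\delta\varepsilon\,E . \tag{3}$$

With $\delta\varepsilon=0$, this shows that eigenvectors of $\Delta$ with different eigenvalues are $B$-orthogonal. For real $k$ and real angles it also shows that the flux $B(\bar\psi,\psi)$ is conserved.

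Let $f_o$ and $f_e$ be the forward waves in the glass polarized along $\kappa\times\hat x$ and $\kappa\times(\kappa\times\hat x)$. They are $B$-orthogonal to each other and to the backward waves. Let $u_o,u_e$ solve (2) with $u_j(d)=f_j$. Let $v$ solve it with $-p$ and $v(0)=f_e$. The numbers $w_j=B(v,u_j)$ are independent of $z$, and we set

$$u=w_ou_e-w_eu_o . \tag{4}$$

This solution has no backward wave behind the cell. Its incident part contains no $f_e$, because $B(f_e,u(0))=B(v,u)=0$. For real light $w=(w_e,w_o)\ne0$, since $v$ carries positive flux and cannot be purely backward at $z=d$. Thus $u$ is the field of the experiment up to a factor, and $(w_o,-w_e)$ is the transmitted Jones vector.

Since $B(\tilde v,u)$ also vanishes at $z=0$, integration of (3) yields

$$G:=w_o\tilde w_e-w_e\tilde w_o=p\int_0^d\tilde E\cdot\delta\varepsilon\,E\,dz , \tag{5}$$

where $E$ belongs to $u$ and $\tilde E$ to $\tilde v$. The left side is the determinant of the two Jones vectors. It vanishes exactly when $S=\tilde S$. With the normalization $B(f_j,f_j)=1$,

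$$|G|=\tfrac12\,|w|\,|\tilde w|\,|S-\tilde S| . \tag{6}$$

### Local modes

The eigenvalues of $\Delta$ are the values $q=\kappa_z$ allowed for plane waves, for which $H=\kappa\times E$. The ordinary modes $o,\bar o$ have $\kappa\cdot\kappa=n_o^2$, that is $q=\pm q_o$, and $E\propto\kappa\times\mathbf n$. The extraordinary modes $e,\bar e$ have

$$n_o^2\,\kappa\cdot\kappa+\varepsilon_a(\kappa\cdot\mathbf n)^2=n_o^2n_e^2,\qquad E\propto n_o^2\mathbf n-(\kappa\cdot\mathbf n)\kappa . \tag{7}$$

A bar on a mode label denotes the backward mode. With $\psi=\sum_j\alpha_j\psi_j(\mathbf n(z))$, Eq. (2) becomes

$$\alpha'=\big(-p\,\mathrm{diag}(q_j)+\Gamma\big)\alpha , \tag{8}$$

where $\Gamma$ is linear in $\mathbf n'$.

For the rest of this section we use the beams $\pm$ and the class $\mathcal N$ of anchored profiles with

$$n_x\ge c_0>0,\qquad \int_0^d|\mathbf n'|^2dz\le F_0 .$$

Here $c_0$ and $F_0$ are arbitrary. Every profile of finite elastic energy with tilt and twist below $90^\circ$ lies in such a class. Constants $C$ depend only on $c_0,F_0,d,\eta$ and the indices.

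Since $|\kappa_\pm\cdot\mathbf n|<n_o$, the left side of the dispersion relation (7) is smaller than the right side at $q=\pm q_o$. Hence

$$q_{\bar e}<-q_o<q_o<q_e ,$$

with uniform gaps by compactness. Moreover $\mathbf n\cdot E_e\neq0$, since otherwise $\varepsilon E_e=n_o^2E_e$ and $q_e=\pm q_o$.

We choose real modes, smooth in $\mathbf n$, with $B(\psi_j,\psi_j)=\pm1$. Then $\Gamma$ is bounded in $L^2$, and its diagonal vanishes because $B(\psi_j,\psi_j')=0$. At the plates, $f_e$ and the extraordinary modes have $E\parallel\hat x$, while $f_o$ and the ordinary modes have $H\parallel\hat x$. Therefore

$$f_j=a_j(\psi_j+r_j\psi_{\bar j}),\qquad a_j^2(1-r_j^2)=1,\qquad |r_j|<1 . \tag{9}$$

### Expansion in delays

We write $R$ for any function $\int_0^\infty e^{-pt}\mu(dt)$ whose measure satisfies

$$|\mu|([0,T])\le C\min(1,\sqrt T)\quad\text{for all }T>0 .$$

This class of remainders is closed under sums, products, and multiplication by $e^{-pt_0}$ with $t_0\ge0$.

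**Lemma.** *Consider $y'=(p\,\mathrm{diag}(\sigma_0,\dots,\sigma_N)+\Gamma)y$ on $[0,d]$, with real continuous $\sigma_j(z)$ and $\sigma_0-\sigma_j\ge\gamma>0$ for $j\ne0$. Let $\Gamma$ have zero diagonal and be bounded in $L^2$. Then, uniformly in $z$, the propagator from $0$ to $z$ is*

$$e^{p\int_0^z\sigma_0}\Big[\mathrm{diag}\big(e^{-p\int_0^z(\sigma_0-\sigma_j)}\big)+R\Big].$$

*Proof.* Iterate the equation in $\Gamma$ and remove the prefactor. The term of order $m$ is a sum of integrals, over $0<z_1<\dots<z_m<z$, of

$$\Gamma_{j_mj_{m-1}}(z_m)\cdots\Gamma_{j_1j_0}(z_1)\,e^{-pt}.$$

The delay $t$ is at least $\gamma$ times the length travelled in modes $j\neq0$. With $|\Gamma|=\sum|\Gamma_{jl}|$, the total mass of this term is at most $\|\Gamma\|_1^m/m!$.

Since $j_0\ne j_1$, at least one of the first two segments is travelled in a mode $j\ne0$. Thus $t\le T$ confines $z_1$ to within $T/\gamma$ of $0$ or of $z_2$, where $z_2=z$ if $m=1$. By the Schwarz inequality, the mass in $[0,T]$ is at most $2\|\Gamma\|_2\sqrt{T/\gamma}\,\|\Gamma\|_1^{m-1}/(m-1)!$. Summing both bounds over $m\geq1$ completes the proof. ∎

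We apply the lemma to $v$ and $\tilde v$. We also apply it, in the variable $d-z$, to the six $2\times2$ minors of the mode amplitudes of $(u_e,u_o)$. These obey a system of the same form with rates $q_j+q_l$, $j\neq l$, of which $q_e+q_o$ is strictly the largest.

By (4), $u$ is bilinear in $v$ and these minors. The terms of order zero in $\Gamma$ follow from (9). They give $w_o=0$ and

$$w_e=a_e^2e^{p\int_0^dq_e}\big(1-r_e^2e^{-p\int_0^d(q_e-q_{\bar e})}\big).$$

The last term has delay at least $2q_od$, so it is a remainder. The exact fields therefore have the form

$$u=-a_e^2a_o\,e^{p\int_0^dq_e+pq_o(d-z)}\big[\psi_o+r_oe^{-2pq_o(d-z)}\psi_{\bar o}+R\big],$$

$$\tilde v=a_e\,e^{p\int_0^z\tilde q_e}\big[\tilde\psi_e+r_ee^{-p\int_0^z(\tilde q_e-\tilde q_{\bar e})}\tilde\psi_{\bar e}+R\big].$$

The product of the two exponential prefactors is $e^{pL-p\tau(z)}$, where

$$L=\int_0^d(q_e+\tilde q_e),\qquad \tau(z)=\int_z^d(\tilde q_e-q_o).$$

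The function $\tau$ is strictly decreasing.

For the beam $\pm$, the electric field of $\psi_o$ is $e_\pm/\sqrt{2q_o}$. The backward ordinary wave has $\kappa=-\kappa_\mp$, so its field is $e_\mp/\sqrt{2q_o}$. Because $e_\pm\cdot\mathbf n=0$, we have exactly

$$\delta\varepsilon\,e_\pm=\varepsilon_a\,b_\pm\tilde{\mathbf n},\qquad b_\pm=\frac{\kappa_\pm\cdot(\mathbf n\times\tilde{\mathbf n})}{|\kappa_\pm\times\mathbf n|}.$$

Put $\nu=\varepsilon_a\tilde E_e\cdot\tilde{\mathbf n}/\sqrt{2q_o}$, which is bounded away from zero. Eq. (5) becomes

$$-\frac{e^{-pL}G_\pm}{a_e^3a_o\,p}=\int_0^de^{-p\tau(z)}\Big\{\nu\big[b_\pm+r_oe^{-2pq_o(d-z)}b_\mp\big]+|\mathbf n-\tilde{\mathbf n}|\,R\Big\}dz+\text{late terms}. \tag{10}$$

The late terms are those containing $\tilde\psi_{\bar e}$ explicitly. Their delays are at least $\tau(0)+\int_0^z(q_o-\tilde q_{\bar e})$, so they have no mass in $[0,\tau(0)]$.

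## RESULTS

### Two spectra

**Theorem 1.** *For all $\mathbf n,\tilde{\mathbf n}\in\mathcal N$ and any glass index,*

$$\int_0^d|\mathbf n-\tilde{\mathbf n}|\,dz\le C\sum_\pm\Big(\int_0^\infty|S_\pm(\lambda)-\tilde S_\pm(\lambda)|^2\,d\lambda\Big)^{1/2}. \tag{11}$$

*If both spectra agree on some interval of wavelengths, then $\mathbf n=\tilde{\mathbf n}$.*

*Proof.* The two numbers $b_\pm$ control the $y$ and $z$ components of $\mathbf n\times\tilde{\mathbf n}$, since $\eta q_o\ne0$. They also control the $x$ component, because $\mathbf n\cdot(\mathbf n\times\tilde{\mathbf n})=0$ and $n_x\ge c_0$. Furthermore,

$$|\mathbf n\times\tilde{\mathbf n}|=\tfrac12|\mathbf n+\tilde{\mathbf n}|\,|\mathbf n-\tilde{\mathbf n}|\ge c_0|\mathbf n-\tilde{\mathbf n}| .$$

Hence

$$|\mathbf n-\tilde{\mathbf n}|\le C(|b_+|+|b_-|). \tag{12}$$

Denote the sum on the right of (11) by $\mathcal D$. The right side of (10) is the Laplace transform of a finite real measure $\mu_\pm$. By the lemma, $w$ and $\tilde w$ are bounded for real $k$. Eq. (6) then bounds the Fourier transform of $\mu_\pm$ by $C|S_\pm-\tilde S_\pm|/|k|$. Since $|dk|/k^2=|d\lambda|/2\pi$, Plancherel's theorem shows that $\mu_\pm$ has a density with $L^2$ norm at most $C\mathcal D$. In particular,

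$$|\mu_\pm|([0,\tau(0)])\le C\mathcal D .$$

Divide the cell into slabs $I_1,\dots,I_N$ of thickness $h=d/N$, counted from the exit plate. Put

$$X_i=\int_{I_i}|\mathbf n-\tilde{\mathbf n}|\,dz,\qquad P_i^\pm=\int_{I_i}|b_\pm|\,dz .$$

Restrict $\mu_\pm$ to the window $\tau(I_i)$, whose length is at most $Ch$. The terms of (10) contribute as follows.

- The slabs $I_j$ with $j>i$, and the late terms, contribute nothing.
- The slabs $I_j$ with $j<i$ contribute mass at most $C\sum_{j<i}X_j$.
- On $I_i$, the first term has mass exactly $\int_{I_i}|\nu b_\pm|$, because $\tau$ is injective.
- On $I_i$, the second term has mass at most $|r_o|\int_{I_i}|\nu b_\mp|$, and the remainder has mass at most $C\sqrt h\,X_i$.

On $I_i$ the function $\nu$ varies by at most $C\sqrt h$. Dividing by one of the values of $|\nu|$ there, we obtain

$$P_i^\pm\le|r_o|P_i^\mp+C\sqrt h\,X_i+C\Big(\mathcal D+\sum_{j<i}X_j\Big).$$

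We add these two inequalities and use $|r_o|<1$ and (12). This gives

$$X_i\le C\sqrt h\,X_i+C\Big(\mathcal D+\sum_{j<i}X_j\Big),$$

with $C$ independent of $h$. Choose $N$ so that $C\sqrt h\le\frac12$. Induction over the $N$ slabs proves (11).

Finally, $G_\pm$ is entire in $p$. If the spectra agree on an interval, then $G_\pm\equiv0$. By (6) we have $\mathcal D=0$, and so $\mathbf n=\tilde{\mathbf n}$. ∎

### One wavelength

We now fix $k$ and vary the angle of incidence $\beta$ in one plane, as in [4,6]. Dispersion plays no role here. We assume $n_g=n_o$, which is close to the situation in [2], where $n_o=1.4935$.

Let axis 1 be the trace of the plane of incidence on the plates, axis 2 its normal, and axis 3 the $z$ axis. We require, throughout the cell,

$$n_2\ne0,\qquad n_o^2n_1^2>n_o^2n_3^2+\varepsilon_an_3^4 . \tag{13}$$

For a plane at $45^\circ$ to the easy axis and the material of [2], this allows twist below $45^\circ$ at zero tilt, and tilt up to $34^\circ$ at zero twist. The first condition cannot simply be dropped, since a director that stays in the plane of incidence is invisible to our incident polarization.

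**Theorem 2.** *Let $n_g=n_o$. Let $\mathbf n,\tilde{\mathbf n}$ be continuous, analytic on each closed piece of a finite partition of $[0,d]$, and satisfy (13). If $S=\tilde S$ on an interval of angles at one wavelength, then $\mathbf n=\tilde{\mathbf n}$.*

*Proof.* Leave $f_o,f_e$ unnormalized, so that they are polynomials in $\sin\beta$ and $\cos\beta$. Then $G$ is entire in $\beta$ and vanishes identically. We use (5) at the complex angles with

$$\kappa_1=\rho,\qquad q_o=i\sqrt{\rho^2-n_o^2},\qquad \rho\to\infty .$$

*Modes.* Put $s_j=q_j/\rho$. For the ordinary modes $s_j\to\pm i$. For the extraordinary modes, (7) gives

$$\mathrm{Im}\,s_j\to\pm\frac{n_o\sqrt{n_o^2+\varepsilon_a(n_1^2+n_3^2)}}{n_o^2+\varepsilon_an_3^2}.$$

The second condition in (13) says that this fraction exceeds one. The numbers $k\,\mathrm{Im}\,q_j$ therefore decrease in the order $e,o,\bar o,\bar e$, with gaps at least $\gamma\rho$ for some $\gamma>0$.

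Normalize the modes by $E=\kappa\times\mathbf n/\rho$ and $E=[n_o^2\mathbf n-(\kappa\cdot\mathbf n)\kappa]/\rho^2$, respectively. These fields stay bounded. In the coordinates $(E_2,H_1/\rho,E_1,\rho H_2)$, the modes are smooth in $(\mathbf n,1/\rho)$. With $\chi=sn_1-n_3$, their limits are

$$(\chi,\,-s\chi,\,-sn_2,\,-n_o^2n_2)\ \text{ for }o,\bar o,\qquad (0,\,0,\,-n_1-sn_3,\,n_o^2\chi)\ \text{ for }e,\bar e .$$

The matrix of these four vectors is block triangular. Each diagonal block has a determinant that is a nonzero multiple of $n_1^2+n_3^2>0$. Hence $\Gamma$ in (8) is bounded and converges uniformly as $\rho\to\infty$.

At the plates $n_3=0$. Comparison of tangential components gives $f_o\propto\psi_o$ and $f_e\propto\psi_e+r\psi_{\bar e}$, with $r=(q_e-q_o)/(q_e+q_o)\in(0,1)$. It also gives $B(\psi_{\bar e},\psi_{\bar e})=-B(\psi_e,\psi_e)\ne0$.

*The solution $v$.* Remove the factor $e^{-ik\int_0^zq_e}$ and normalize the initial $e$ amplitude to one. All amplitudes are bounded by Gronwall's inequality. Variation of constants then shows that the three other amplitudes are $O(\rho^{-1}+e^{-\gamma\rho z})$. Consequently the $e$ amplitude is $\exp\int_0^z\Gamma_{ee}+O(\rho^{-1})$. The same holds for $\tilde v$. In particular $w_e=B(v(d),f_e)\ne0$, so $u\ne0$.

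*The solution $u$.* Let $y_j$ be its amplitudes after removal of $e^{ikq_oz}$. They satisfy

$$y_e(0)=ry_{\bar e}(0),\qquad y_{\bar o}(d)=0,\qquad y_{\bar e}(d)=ry_e(d).$$

Put $Y=\sup_z(|y_e|+|y_{\bar o}|+|y_{\bar e}|)$. Gronwall's inequality gives $|y_o|\le C(|y_o(d)|+Y)$. Integrate $y_e$ from $0$, and $y_{\bar o},y_{\bar e}$ from $d$. The kernels are bounded by $e^{-\gamma\rho|z-z'|}$, and the nonzero starting values are $r$ times end values of these same integrations. Thus

$$Y\le Ce^{-\gamma\rho d}\,Y+C\rho^{-1}(|y_o(d)|+Y).$$

For large $\rho$ we may therefore normalize $y_o(d)=1$. Then $Y=O(\rho^{-1})$ and $y_o=\exp(-\int_z^d\Gamma_{oo})+O(\rho^{-1})$.

*Conclusion.* Suppose the profiles differ, and let $z_*>0$ be the supremum of the points where they do. Just below $z_*$,

$$\tilde{\mathbf n}-\mathbf n=(z_*-z)^m\mathbf b+O\big((z_*-z)^{m+1}\big),$$

with $m\geq1$, $\mathbf b\ne0$ and $\mathbf b\perp\mathbf n(z_*)$. Eq. (5) reads

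$$0=\int_0^{z_*}e^{ik\int_z^{z_*}(\tilde q_e-q_o)}\Big[a\,(\tilde E_e\cdot\tilde{\mathbf n})\,E_o\cdot(\tilde{\mathbf n}-\mathbf n)+O(\rho^{-1}+e^{-\gamma\rho z})\,|\tilde{\mathbf n}-\mathbf n|\Big]dz .$$

The factor $a(z,\rho)$ converges uniformly to a continuous function without zeros. Substitute $z=z_*-\xi/\rho$ and multiply by $\rho^{m+1}$. The integrand is dominated by $C\xi^me^{-\gamma\xi}$. The limit is a nonzero multiple of

$$(n_1+s_en_3)^2\;(1,0,i)\cdot(\mathbf n\times\mathbf b),$$

evaluated at $z_*$. The first factor is nonzero, since $s_e$ is not real and $n_1\ne0$. Hence the real vector $\mathbf n\times\mathbf b$ points along axis 2. It is also perpendicular to $\mathbf n$, and $n_2\ne0$, so it vanishes. Thus $\mathbf b=0$, a contradiction. ∎

### Three-dimensional textures

In a real chevron texture the rolls modulate the director on a short lateral scale. We therefore drop the stratification. Let $\mathbf n(x,y,z)$ be smooth on the closed layer, with bounded gradient, $n_x\ge c_0$, and $\mathbf n=\hat x$ on the plates. No periodicity is required, so the roll pattern may contain dislocations.

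Each of the beams $\pm$ is now a short plane pulse. The transmitted electric field is recorded as a function of time in some open region behind the cell. We use its Laplace transform at large real $p$, divided by that of the incident pulse shape.

**Theorem 3.** *Let $n_g=n_o$. If two such director fields give the same transmitted fields for both beams, then all their $z$ derivatives agree on the exit plate. If both are analytic in $z$ for $0<z\le d$, then $\mathbf n=\tilde{\mathbf n}$ throughout the cell.*

*Proof.* Fix one beam and drop the label $\pm$. Write (1) as $(pM+D)U=0$, where

$$U=(E,H),\qquad M=\mathrm{diag}(\varepsilon,I),\qquad DU=(-\nabla\times H,\nabla\times E).$$

With $U=e^{-p\kappa\cdot r}W$ this becomes $(pA+D)W=0$. For $W=(E,H)$, the symmetric matrix $A$ is given by $AW=(\varepsilon E+\kappa\times H,\;H-\kappa\times E)$. We have

$$W\cdot AW=|H-\kappa\times E|^2+(\kappa\cdot E)^2+\varepsilon_a(\mathbf n\cdot E)^2,\qquad W\cdot DW=\nabla\cdot(E\times H), \tag{14}$$

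where the term with $\varepsilon_a$ is absent in the glass.

*Energy estimate.* We use the scalar product of $L^2(\mathbb R^3,e^{-g}dr)$, with $g=z+\gamma\sqrt{1+x^2+y^2}$ and $0<\gamma<q_o/\eta$. Integration by parts gives

$$\langle W,(p_0A+D)W\rangle=p_0\int e^{-g}\big[E\cdot\varepsilon E+|H|^2-2\kappa'\cdot(E\times H)\big]dr,\qquad \kappa'=\kappa-\frac{\nabla g}{2p_0}.$$

Since $\kappa\cdot\nabla g\ge q_o-\gamma\eta>0$, we have $\sup|\kappa'|<n_o$ for a large fixed $p_0$. The bracket is then uniformly positive definite. For $p\ge p_0$ it follows that

$$\langle W,(pA+D)W\rangle\ge(p-p_0)\langle W,AW\rangle+c\|W\|^2,\qquad c>0. \tag{15}$$

After conjugation with $e^{-g/2}$, the operator $pA+D$ is a skew-adjoint operator plus a bounded positive definite matrix. It is therefore invertible. Its inverse is bounded and analytic for $\mathrm{Re}\,p>p_0$, and so yields the causal solution.

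*The ordinary wave.* Extend $e=e_\pm$ into the glass by its value $e_0$ on the plates, and put $W_0=(e,\kappa\times e)$. This field is Lipschitz continuous, and $DW_0$ is bounded and supported in the layer. By (14), $AW_0=0$, and $W_0$ spans the kernel of $A$ in the layer. Also $W_0\cdot DW_0=\nabla\cdot\kappa=0$. Hence $DW_0=-AW_1$ for a bounded $W_1$ supported in the layer. The true field is $W=W_0+Z$, where $(pA+D)Z=AW_1$.

Given $\delta>0$, choose a smooth, compactly supported $W_2$ with $\|W_1-W_2\|\le\delta$. Then $Z_1=Z-W_2/p$ satisfies

$$(pA+D)Z_1=A(W_1-W_2)-DW_2/p .$$

From (15) and $A\ge0$ we get

$$(p-p_0)\langle Z_1,AZ_1\rangle+c\|Z_1\|^2\le C\delta\langle Z_1,AZ_1\rangle^{1/2}+C_\delta\|Z_1\|/p .$$

Thus $\|Z\|\le C\delta p^{-1/2}+C_\delta/p$ for $p\geq2p_0$. Since $\delta$ is arbitrary,

$$\|W-W_0\|=o(p^{-1/2}). \tag{16}$$

*An extraordinary test wave.* Near a point of the exit plate, on the nematic side, solve the eikonal equation

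$$\nabla\Phi\cdot\tilde\varepsilon\,\nabla\Phi=n_o^2n_e^2,\qquad \Phi=\kappa\cdot r,\quad\partial_z\Phi=q_e=\sqrt{n_e^2-\eta^2}\quad\text{at }z=d .$$

Then

$$\Phi-\kappa\cdot r=-(q_e-q_o)(d-z)+O\big((d-z)^2\big). \tag{17}$$

Let $\tilde A$ be the matrix $A$ formed with $\tilde\varepsilon$ and $\nabla\Phi$. Its kernel is one-dimensional. Following Lax [14], put $U^*=e^{p\Phi}\sum_{j=0}^Np^{-j}V_j$, with $\tilde AV_0=0$ and $\tilde AV_{j+1}=DV_j$. The solvability conditions are transport equations along the Poynting vector, which crosses the plate. We may thus prescribe the electric part of $V_0$ on the plate as $\zeta(x,y)\hat x$, with $\zeta$ smooth and of small support. The result satisfies $(p\tilde M-D)U^*=e^{p\Phi}O(p^{-N})$.

We cut $U^*$ off at a small fixed depth. By (17), the error from the cutoff is exponentially small relative to $e^{p\kappa\cdot r}$.

*Conclusion.* In the glass, $U-\tilde U$ solves a Helmholtz equation and is analytic in $r$. It therefore vanishes for all $z>d$. We test the equation

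$$(p\tilde M+D)(U-\tilde U)=p\,(\delta\varepsilon E,0)$$

with a smooth, compactly supported extension of $U^*$. Since $W-\tilde W$ is bounded in $L^2_{\rm loc}$, we obtain

$$\int E^*\cdot\delta\varepsilon\,E\,dr=O(p^{-N}). \tag{18}$$

Suppose the $z$ derivatives of order below $m$ agree on the plate. For $m=1$ this holds by the anchoring. Then $\tilde{\mathbf n}-\mathbf n=(d-z)^m\mathbf b(x,y)+O((d-z)^{m+1})$ with $\mathbf b\perp\hat x$, and

$$\delta\varepsilon=\varepsilon_a(d-z)^m(\hat x\mathbf b^T+\mathbf b\hat x^T)+O\big((d-z)^{m+1}\big).$$

By (17), $e^{-p\kappa\cdot r}\delta\varepsilon\,E^*$ has $L^2$ norm $O(p^{-m-1/2})$. By (16), replacing $W$ with $W_0$ changes (18) by only $o(p^{-m-1})$. We take $N=m+2$, multiply by $p^{m+1}$, and let $p\to\infty$. This gives

$$\frac{m!\,\varepsilon_a}{(q_e-q_o)^{m+1}}\int\zeta\;e_0\cdot\mathbf b\;dx\,dy=0 .$$

As $\zeta$ is arbitrary, $\mathbf b$ is perpendicular to $e_0=(0,q_o,\mp\eta)/n_o$ for both beams. It is also perpendicular to $\hat x$, so $\mathbf b=0$. Induction on $m$ proves the first claim, and analytic continuation in $z$ proves the second. ∎

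## DISCUSSION AND SUMMARY

We have shown that oblique ordinary illumination determines the director itself, with no assumed mode shape, no small-deformation expansion and no Mauguin approximation. In the stratified case this holds for profiles of finite elastic energy with angles below $90^\circ$. All reflections are included, and only the transmitted polarization is measured. For index-matched glass, Theorem 2 answers the uniqueness question of [4,6] for piecewise analytic profiles satisfying (13), with two unknown functions and no monotonicity. Theorem 3 covers superimposed rolls and twist. Its analyticity condition holds, for example, for every finite expansion of the tilt and twist angles in the modes $\sin(j\pi z/d)$ with smooth lateral amplitudes.

The calibration of [2] provides a check. Put $\tilde{\mathbf n}=\hat x$, $\mathbf n\approx(1,\phi,\theta)$ and $n_g=n_o$ in (10). Keep first-order terms and omit the echoes, which carry the factor $r_e$. The ratio of the transmitted amplitudes becomes

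$$\frac{t_e}{t_o}\approx iK\int_0^de^{iK(d-z)}(\phi\cos\beta\mp\theta\sin\beta)\,dz,\qquad K=k(q_e-q_o),\quad \sin\beta=\eta/n_o .$$

To this order, the sum of the two signals gives the twist and their difference gives the tilt. At $\beta=0$ this is the familiar small-twist approximation of the Jones calculus [16]. For $\phi=\phi_m\sin(\pi z/d)$ and $Kd\gg1$, the contrast defined in [2] is

$$4\Big|\mathrm{Im}\frac{t_e}{t_o}\Big|\approx\frac{2\lambda\,\phi_m}{(n_e-n_o)\,d}\,(1+\cos Kd).$$

With $\lambda=550$ nm, $n_e-n_o=0.138$ and $d=50.5\ \mu$m, the average over the fringes is $0.00275$ per degree. The value found numerically in [2] is $0.0027$ per degree.

Integration by parts shows that, for $Kd\gg1$, this leading term depends only on $\phi'$ at the plates. The lowest bulk modes appear directly at wavelengths near $(n_e-n_o)d$, about $7\ \mu$m in that cell. The bound (11) accordingly uses the whole spectrum, within the model of constant indices. For the visible range alone we have proved uniqueness but no error bound, and the same is true of Theorems 2 and 3. We report no measurements or simulations. Uniqueness for three-dimensional fields that are smooth but not analytic in $z$ is not settled here.
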